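\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LK}{\mathcal L}
\newcommand{\de}{\partial}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\scal}{Scal}

\title[Expected LKC for arbitrary Gaussian fields]{Expected Lipschitz--Killing curvatures for arbitrary Gaussian fields and arbitrary metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gaussian kinematic formula gives the expected Lipschitz--Killing curvatures of an excursion set in the metric induced by the field. Pistolato and Stecconi allowed an arbitrary metric, for non-degenerate real fields of unit variance on closed three-manifolds. We solve the problem in every dimension, for every curvature, and for every smooth vector-valued Gaussian field whose value at each point has a density. The mean and the covariance are arbitrary, the derivatives may be degenerate, and both the observation window and the target set may be singular. The answer is the integral of a Mathai--Quillen form of one explicit Riemannian metric. For independent, identically distributed components of unit variance it becomes a kinematic formula for two metrics, whose coefficients we compute.
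\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $f$ be a smooth centered Gaussian field of unit variance on a Riemannian manifold $(M,g)$. Adler and Taylor \cite[Theorem 13.4.1]{AT} computed the expected Lipschitz--Killing curvatures of $\{f\ge u\}$, measured in the metric $g^f=\E[df\otimes df]$. Pistolato and Stecconi \cite[Section 2.1.2]{PS} asked for the same expectations measured in the given metric $g$. They found them when $M$ is closed, $\dim M=3$ and $g^f$ is positive definite \cite[Theorem 1.2]{PS}.

We answer the question in all dimensions. We also allow vector-valued fields with any mean and covariance, and we make no non-degeneracy assumption on the derivatives. Section~\ref{sec:remarks} compares the results with earlier work.

\subsection{Motivations}
The curvatures of an observed excursion set are measured in a metric fixed by the experiment. This metric need not be proportional to $g^f$. The example behind \cite{PS} is the polarization of the Cosmic Microwave Background, modelled by a complex spin field on $SO(3)$, whose real part is studied there. The complex field itself has correlated components and a degenerate first jet, and masking part of the sky creates a boundary. A general formula should cover all of these features.

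\subsection{Setting and main results}
Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n$ without boundary, and $\LK_j=\LK_j^g$ is the $j$-th Lipschitz--Killing curvature for $g$. Gaussian fields are almost surely $C^\infty$. A real field is \emph{standard} if it is centered and has unit variance. We write $\varphi_k$ for the standard Gaussian density on $\R^k$, $\omega_m$ for the volume of the unit ball of $\R^m$, and $H_m$ for the Hermite polynomials. We put
\[
\rho_0(u)=\int_u^\infty\varphi_1,\qquad \rho_m(u)=(2\pi)^{-m/2}H_{m-1}(u)\varphi_1(u)\quad(m\ge1).
\]

Let $f$ be standard and let $h=g^f$, which is positive semidefinite. For $\lambda>0$,
\[
g_\lambda=g+\lambda^2h
\]
is a Riemannian metric. Denote by $\nabla$, $K_\lambda$, $\Tr_\lambda$ and $\vol_\lambda$ its connection, curvature double form, trace and volume. The sign is such that $K=g^2/2$ on the unit sphere. Define
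\begin{equation}\label{eq:PQ}
P_\lambda=h-\lambda^2\,h\,g_\lambda^{-1}h,\qquad
Q_\lambda=\sum_{a,b}(dx^a\otimes dx^b)\,\nabla_ah\,\nabla_bh .
\end{equation}
Expressions containing $g_\lambda^{-1}$ are matrix products. All other products and powers of tensors are taken in the algebra of double forms, recalled in Section~\ref{sec:double}.

Our first result extends \cite[Theorem 1.2]{PS} to every dimension.

\begin{theorem}\label{thm:1}
Let $M$ be compact, let $f$ be a standard field and let $h=g^f$, possibly degenerate. For all $u\in\R$ and $0\le j\le n$,
\[
\E\,\LK_j(f\ge u)=\sum_{m=0}^{n-j}\LK^{g,h}_{j,m}(M)\,\rho_m(u).
\]
Here $\LK^{g,h}_{j,0}=\LK_j^g$. For $m\ge1$, the coefficient vanishes if $n-j-m$ is odd, and if $n-j-m=2l$ it is
\begin{equation}\label{eq:closed}
\LK^{g,h}_{j,m}(M)=\frac{(2\pi)^{-l}}{j!\,(m-1)!\,l!}\int_0^\infty\!\!\int_M\lambda^{m-1}
\Tr_\lambda\!\Big(g^jh^{m-1}\big(P_\lambda K_\lambda^{l}+l\lambda^2Q_\lambda K_\lambda^{l-1}\big)\Big)\,d\vol_\lambda\,d\lambda .
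\end{equation}
In particular, let $a_1,\dots,a_n$ be the eigenvalues of $h$ with respect to $g$, let $\mathcal E_x$ be the ellipsoid with semiaxes $\sqrt{a_i(x)}$, and let $V_m$ be the $m$-th intrinsic volume. Then
\begin{equation}\label{eq:ellipsoid}
\LK^{g,h}_{n-m,m}(M)=\frac1{\omega_m}\int_MV_m(\mathcal E_x)\,d\vol_g(x).
\end{equation}
\end{theorem}

From now on, $Y\subset M$ is a compact \emph{tame} set, and $D\subset\R^k$ is a tame set whose strata are semialgebraic outside some ball. Tame means closed, Whitney stratified and locally diffeomorphic to a semialgebraic set; see Section~\ref{sec:tame}. Thus $Y$ can be any compact submanifold with corners, and $D$ can be such a submanifold or any closed semialgebraic set. We put $\rho_m(D)=(2\pi)^{-m/2}\mathcal M_m(D)$, where the $\mathcal M_m$ are the Gaussian Minkowski functionals, recalled in \eqref{eq:GMF}. In particular $\rho_m([u,\infty))=\rho_m(u)$.

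\begin{theorem}[Kinematic formula for two metrics]\label{thm:2}
Let $F_1,\dots,F_k$ be independent copies of a standard field $f$, and let $h=g^f$, possibly degenerate. For $0\le j\le n$,
\begin{equation}\label{eq:GKF}
\E\,\LK_j\big(Y\cap F^{-1}(D)\big)=\sum_{m=0}^{n-j}\LK^{g,h}_{j,m}(Y)\,\rho_m(D),
\end{equation}
where $\LK^{g,h}_{j,m}(Y)$ is the absolutely convergent integral of Definition~\ref{def:mixed}. Moreover:
\begin{enumerate}
\item[(i)] $\displaystyle\LK^{g,g}_{j,m}(Y)=\binom{j+m}{j}\frac{\omega_{j+m}}{\omega_j\omega_m}\,\LK^g_{j+m}(Y)$.
\item[(ii)] If $h$ is positive definite and $Y$ is a manifold with corners, then $\LK^{g,h}_{j,m}(Y)=\LK^{h,g}_{m,j}(Y)$.
\end{enumerate}
\end{theorem}

Both theorems follow from a formula for an arbitrary Gaussian field $F\colon M\to\R^k$. Let $\bar F=\E F$. On $M\times\R^k$, with points $(x,\eta)$, consider the quadratic form
\begin{equation}\label{eq:G}
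G=g+\E\Big[\big(d\langle\eta,F(x)-\bar F(x)\rangle\big)^{\otimes2}\Big],
\end{equation}
where $d$ acts on both $x$ and $\eta$. It depends only on $g$ and on the covariance matrix of $(F(x),dF(x))$ at each point. It is a Riemannian metric exactly when every $F(x)$ has a density.

Let $N(Y)\subset T^*M$ and $N(D)\subset T^*\R^k$ be the conormal cycles, with points $(x,p)$ and $(y,\nu)$. Define $\theta\colon T^*M\times T^*\R^k\to T^*(M\times\R^k)$ by
\begin{equation}\label{eq:theta}
\theta(x,p,y,\nu)=\text{the covector }\ p+\langle y,d\eta\rangle-d\langle\eta,\bar F(x)\rangle\ \text{ at the point }(x,\eta),\ \eta=-\nu .
\end{equation}
Finally, $U(G,w)$ denotes the Mathai--Quillen form of $G$ with a bilinear form $w$ added in the exponent, as in \eqref{eq:U}.

\begin{theorem}[Arbitrary Gaussian fields]\label{thm:3}
Let $F\colon M\to\R^k$ be a Gaussian field such that $F(x)$ has a density for every $x$. Then the Lipschitz--Killing curvatures of $Y\cap F^{-1}(D)$ are almost surely defined and are integrable. For every $t\in\R$,
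\begin{equation}\label{eq:master}
\sum_{j=0}^n\frac{t^j}{(2\pi)^{j/2}}\,\E\,\LK_j\big(Y\cap F^{-1}(D)\big)=\int_{N(Y)\times N(D)}\theta^*U(G,tg),
\end{equation}
and the integral converges absolutely.
\end{theorem}

\subsection{Structure of the paper}
Section~\ref{sec:remarks} contains comparisons and examples, and Section~\ref{sec:prel} contains definitions and three lemmas. In Section~\ref{sec:proofs} we prove Theorems~\ref{thm:3}, \ref{thm:2} and \ref{thm:1}, in this order. One example is computed in Appendix~\ref{app}.

\section{Remarks}\label{sec:remarks}

\subsection{Main novelties}

\subsubsection{Comparison with \cite{PS}}
Take $n=3$ and $h$ positive definite. The functions $E_1,E_2$ of \cite{PS} satisfy
\[
V_1(\mathcal E)=\sqrt{2\pi}\,E_2,\qquad V_2(\mathcal E)=\pi(a_1+a_2+a_3-E_1);
\]
see \cite[Section 2]{GSZ}. So \eqref{eq:ellipsoid} gives the formulas of \cite[Theorem 1.2]{PS} for $\LK_2$ and $\LK_1$. The formula for $\LK_0$ follows from Theorem~\ref{thm:2}(ii), which gives $\LK^{g,h}_{0,m}=\LK_m^h$.

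It is observed in \cite{PS} that no derivative of $h$ enters $\E\LK_1$ when $n=3$. Theorem~\ref{thm:1} shows that this holds for $\E\LK_j$ whenever $j\ge n-2$. It fails at the next index, in every dimension $n\ge3$. Indeed, on the flat torus $\R^n/\mathbb Z^n$ with $h=\phi g$ and $\phi>0$, we find in Appendix~\ref{app} that
\begin{equation}\label{eq:conformal}
\LK^{g,h}_{n-3,1}(M)=\frac{3(n-1)(n-2)}{32\pi}\,\mathrm B\Big(\frac32,\frac{n-1}2\Big)\int_M\phi^{-3/2}|d\phi|^2\,d\vol_g ,
\end{equation}
where $\mathrm B$ is the Beta function. Replacing $\phi(x)$ by $\phi(2x)$ preserves the distribution of the eigenvalues and multiplies this number by four. The range $1\le j\le n-3$, which is empty in dimension three, is the one where both metrics and their derivatives interact.

\subsubsection{Generalization of the Gaussian kinematic formula}
For $h=g$, formula \eqref{eq:GKF} together with (i) is the Gaussian kinematic formula of Taylor and Adler \cite{Tay,AT}. Fu \cite{Fu} proved a special case of it through the algebra of valuations.

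Several other extensions are known. Panigrahi, Taylor and Vadlamani \cite{PTV} computed the expected Euler characteristic for independent standard components whose metrics are constant multiples of $g$, with $D$ smooth and convex. Real fields of non-constant variance are treated in \cite{KTT,Che}, for the approximation of excursion probabilities. Expected volumes of zero sets are known in great generality \cite{MS}. To our knowledge, the intermediate curvatures for an unrelated metric had been computed only in the setting of \cite{PS} and in the Euclidean setting below.

\subsubsection{Euclidean setting}
Our proofs are local, so \eqref{eq:GKF} and \eqref{eq:master} also hold for curvature measures. For a stationary standard field on $\R^n$, the density of $\E\LK_{n-m}(f\ge u)$ is therefore $\rho_m(u)V_m(\mathcal E)/\omega_m$. In the non-degenerate case these densities were computed by Rataj \cite[Section 8]{Rat} in all dimensions, and by Bierm\'e and Desolneux \cite{BD} for $n=2,3$. The integral over $\lambda$ in \eqref{eq:closed} is then the one found by Gusakova, Spodarev and Zaporozhets \cite{GSZ} for $V_m(\mathcal E)$.

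\subsection{Further remarks}

\subsubsection{Spin fields}
Let $X$ be the complex field of spin $s$ on $SO(3)$ from \cite{PS}, normalized so that $f=\Re X$ is standard. In Euler angles put $\vartheta=d\psi+\cos\theta\,d\varphi$. By \cite[Theorem 1.3]{PS},
\[
g=g_{S^2}+\vartheta^2,\qquad g^f=\xi^2g_{S^2}+s^2\vartheta^2 .
\]
Theorem~\ref{thm:1} includes the degenerate case $s=0$. Theorem~\ref{thm:2} shows that the same coefficients govern, for instance, sums of squares of independent copies of $f$.

Theorem~\ref{thm:3} applies to $X$ itself, and so to the joint excursions of its real and imaginary parts. We have $dX=-isX\vartheta+d^HX$, where the horizontal derivative $d^HX$ is independent of $X$ at each point. The law of $X$ is invariant under multiplication by phases. Hence, for $\eta\in\mathbb C$,
\[
G=(1+\xi^2|\eta|^2)\,g_{S^2}+\vartheta^2+|d\eta+is\eta\,\vartheta|^2 .
\]

\subsubsection{Hypotheses}
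The density assumption in Theorem~\ref{thm:3} cannot simply be dropped, since every closed set is the zero set of a smooth deterministic function. We ask for more smoothness than \cite{AT}: our fields are $C^\infty$ and our sets are locally semialgebraic. Higher derivatives are what replaces non-degeneracy in the proof of integrability. We have not looked for the minimal regularity.

\subsubsection{Methods}
The Gaussian calculus of double forms is due to Adler and Taylor \cite{AT}, and the form $U(g,0)$ to Mathai and Quillen \cite{MQ}. Nicolaescu \cite{Nic} identified the expected zero current of a Gaussian section with an Euler form. Dang and Rivi\`ere \cite{DR} studied expected conormal cycles of nodal sets by Berezin integration. Lemma~\ref{lem:yomdin} adapts Yomdin's rescaling argument \cite{Yom}. Our approach is to represent $g$ by an independent Gaussian field and to treat the normal vectors of $D$ as additional parameters. This produces the single metric $G$.

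\section{Preliminaries}\label{sec:prel}

\subsection{Double forms}\label{sec:double}
A double form of type $(q,q)$ is a section of $\Lambda^qT^*M\otimes\Lambda^qT^*M$. With the product $(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta')$, double forms make up a commutative algebra. Bilinear forms have type $(1,1)$. The curvature $K_g$ has type $(2,2)$, and $K_g(e_1,e_2;e_1,e_2)$ is the sectional curvature of an orthonormal pair. Thus $K_g=-R$ in the notation of \cite{AT,PS}.

On $T^*M$, with coordinates $(x,p)$, we let the first factor be any differential form on $T^*M$. An example is
\[
\nabla p=\sum_a\Big(dp_a-\sum_{b,c}\Gamma^c_{ba}p_c\,dx^b\Big)\otimes dx^a .
\]
Fix a local orientation of $M$. For a sum $\omega$ of double forms, let $[\omega]_g$ be the $n$-form such that the $(n,n)$ component of $\omega$ is $[\omega]_g\otimes d\vol_g$. If $\omega$ is of type $(n,n)$ on $M$, then $[\omega]_g=\Tr(\omega)\,d\vol_g$. We write $[\omega]_0$ when $d\vol_g$ is replaced by $dx^1\wedge\dots\wedge dx^n$. For 1-forms $\beta_a$,
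\begin{equation}\label{eq:det}
\Big[\exp\sum_a\beta_a\otimes dx^a\Big]_0=\beta_1\wedge\dots\wedge\beta_n .
\end{equation}
For a symmetric bilinear form $w$ on $M$, define the $n$-form on $T^*M$
\begin{equation}\label{eq:U}
U(g,w)=(2\pi)^{-n/2}e^{-|p|_g^2/2}\big[\exp(w+K_g+\nabla p)\big]_g .
\end{equation}
The same definition is used on $(M\times\R^k,G)$, with $n+k$ in place of $n$ and the product orientation.

\subsection{Tame sets and their Lipschitz--Killing curvatures}\label{sec:tame}
Let $A\subset M$ be closed, with a finite Whitney stratification by smooth submanifolds. We call $A$ \emph{tame} if each of its points has a chart in which all strata are semialgebraic.

We orient the conormal bundle $T_S^*M$ of a stratum $S$ as follows. If $(x',x'')$ is a positive chart with $S=\{x''=0\}$, then $dx'\wedge dp''$ is positive.

A covector $p\in T^*_SM$ at $x$ is \emph{non-degenerate} if it annihilates no limit at $x$ of tangent spaces to other strata. Its \emph{normal Morse index} is
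\[
\alpha_A(p)=1-\chi\big(A\cap\mathcal N\cap B_\varepsilon(x)\cap\{\phi=\delta\}\big),\qquad 0<\delta\ll\varepsilon\ll1 .
\]
Here $\mathcal N$ is a normal slice to $S$ at $x$, and $\phi$ is a function with $\phi(x)=0$ and $d_x\phi=p$. We use two standard facts.
\begin{itemize}
\item[(M1)] The index does not depend on $\mathcal N$, on $\phi$, or on the metric defining the balls \cite[Part I, Chapter 7]{GM}.
\item[(M2)] For semialgebraic sets, the degenerate covectors form a null set, the index takes finitely many values, and $\alpha_{A\times A'}(p,p')=\alpha_A(p)\,\alpha_{A'}(p')$. The last identity is the product formula for characteristic cycles \cite[Section 9.4]{KS}.
\end{itemize}
For a manifold with corners, $\alpha_A$ is the indicator function of the outward normal cone, and both facts are elementary.

Integration over the \emph{conormal cycle} means $\int_{N(A)}\omega=\sum_S\int_{T^*_SM}\alpha_A\,\omega$. Open strata are included and contribute pieces of the zero section. For compact $A$, the Lipschitz--Killing curvatures are given by
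\begin{equation}\label{eq:LK}
\sum_{j=0}^n\frac{t^j}{(2\pi)^{j/2}}\LK_j(A)=\int_{N(A)}U(g,tg),
\end{equation}
provided that the degenerate covectors form a null set and the integral converges absolutely. The local orientation of $M$ cancels in this integral.

To see that \eqref{eq:LK} is the usual definition, use an orthonormal frame adapted to $S$. All the vertical differentials $dp''$ must appear in a form of top degree. So the contribution of $S$ is
\[
(2\pi)^{-n/2}\int_S\int_{T_xS^\perp}\alpha_A(p)\,e^{-|p|^2/2}\,\big[\exp(tg+K_g+\II_p)|_{TS}\big]_{g|_S}\,dp ,
\]
where $\II_p(v,v')=\langle\nabla_vp,v'\rangle$. In polar coordinates for $p$ this is \cite[Definition 10.7.2]{AT}, which is the definition used in \cite{PS}; see also \cite{BK}. For a compact manifold with corners, $\LK_0=\chi$ by the Gauss--Bonnet theorem.

The \emph{Gaussian Minkowski functionals} of $D$ are $\mathcal M_0(D)=\int_D\varphi_k$ and the coefficients of the formal power series
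\begin{equation}\label{eq:GMF}
\sum_{m\ge1}\mathcal M_m(D)\frac{r^{m-1}}{(m-1)!}
=\sum_{S'}\int_{S'}\int_{v\perp T_yS',\,|v|=1}\alpha_D(v)\,\varphi_k(y+rv)\,r^{k-1-\dim S'}\det(I+r\,\II_v)\,dv\,dy .
\end{equation}
The sum runs over the strata of dimension less than $k$. Each coefficient converges absolutely, because the area of a semialgebraic unit conormal bundle over a ball grows polynomially with the radius. For convex $D$, the $\mathcal M_m(D)$ are the derivatives at $r=0$ of the Gaussian measure of the $r$-tube around $D$.

\begin{definition}\label{def:mixed}
Put $\LK^{g,h}_{j,0}=\LK^g_j$. On $T^*M$ let $\mu=\lambda\,h\,g_\lambda^{-1}p$ and
\[
B_\lambda=P_\lambda+\sum_{a,b}(dx^a\otimes dx^b)\,(\mu_a+\lambda\nabla_ah)(\mu_b+\lambda\nabla_bh),
\]
where $\nabla$ is the connection of $g_\lambda$. For $m\ge1$, define
\begin{equation}\label{eq:mixed}
\LK^{g,h}_{j,m}(Y)=\frac{(2\pi)^{-(n-j-m)/2}}{j!\,(m-1)!}\int_0^\infty\lambda^{m-1}\int_{N(Y)}e^{-|p|^2_{g_\lambda}/2}\Big[g^jh^{m-1}B_\lambda\,e^{K_\lambda+\nabla p}\Big]_{g_\lambda}\,d\lambda .
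\end{equation}
\end{definition}

\subsection{The Adler--Taylor metric}
If a random vector $W$ has a density $p_W$, we write $\E[V;\,W=w]$ for $p_W(w)\,\E[V\mid W=w]$. If $H$ is a Gaussian $(1,1)$-form and $\gamma,\gamma'$ are real variables jointly Gaussian with it, the Gaussian moment formulas give
\begin{align}
\E\,e^{H}&=\exp\big(\E H+\tfrac12\E(H-\E H)^2\big),\label{eq:wick1}\\
\E[\gamma\gamma'e^{H}]&=\Big(\Cov(\gamma,\gamma')+\big(\E\gamma+\Cov(\gamma,H)\big)\big(\E\gamma'+\Cov(\gamma',H)\big)\Big)\,\E\,e^H.\label{eq:wick2}
\end{align}

\begin{lemma}\label{lem:nash}
Every Riemannian metric $g$ is equal to $g^{\tilde f}$ for some standard field $\tilde f$.
\end{lemma}

\begin{proof}
Let $\iota\colon M\to\R^N$ be an isometric embedding \cite{Nash}. With independent standard normal variables $\gamma_i,\gamma_i'$, take $\tilde f=N^{-1/2}\sum_i\big(\gamma_i\cos(\sqrt N\iota_i)+\gamma_i'\sin(\sqrt N\iota_i)\big)$.
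\end{proof}

\begin{lemma}\label{lem:rep}
Let $\Psi$ be a centered real Gaussian field, of any variance, such that $\E[d\Psi\otimes d\Psi]=g$. Then $H=\nabla d\Psi$ is independent of $d\Psi$ at each point, and $\E H^2=2K_g$. Moreover, in positive coordinates,
\begin{equation}\label{eq:rep}
U(g,w)=\E\Big[\bigwedge_{a=1}^n\Big(dp_a+\sum_bw_{ba}\,dx^b-d\de_a\Psi\Big);\ d\Psi(x)=p\Big].
\end{equation}
\end{lemma}

\begin{proof}
The map $x\mapsto\Psi(x)$ is an isometric immersion of $(M,g)$ into $L^2(\mathbb P)$, with second fundamental form $H$. Hence $H$ is orthogonal to $d\Psi$, and the Gauss equation reads $\E H^2=2K_g$; compare \cite[Section 12.2]{AT}.

On the event $d\Psi(x)=p$ we have $\sum_a(dp_a-d\de_a\Psi)\otimes dx^a=\nabla p-H$. By \eqref{eq:det} and \eqref{eq:wick1}, the conditional expectation in \eqref{eq:rep} is $[\exp(w+K_g+\nabla p)]_0$. The density of $d\Psi(x)$ is $(2\pi)^{-n/2}(\det g)^{-1/2}e^{-|p|^2/2}$, and $(\det g)^{-1/2}[\,\cdot\,]_0=[\,\cdot\,]_g$.
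\end{proof}

\subsection{A volume estimate}
For a map $\phi$ from a $q$-manifold to a Euclidean space, let $J\phi$ be the density $\sum|d\phi_{i_1}\wedge\dots\wedge d\phi_{i_q}|$, summed over all choices of $q$ components.

\begin{lemma}\label{lem:yomdin}
Let $\Sigma\subset\R^N$ be a smooth semialgebraic submanifold of dimension $q$, and let $r\ge2$. There is a constant $C=C(\Sigma,r,N')$ with the following property. For every invertible affine map $\mathsf a$ of $\R^N$, every $C^r$ map $\phi\colon\mathsf a([0,1]^N)\to\R^{N'}$ and every $R\ge1$,
\[
\int_{\Sigma\cap\{|\phi|\le R\}}J\phi\le C\,R^q\big(1+\|\phi\circ\mathsf a\|_{C^r}\big)^{N/r}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\lceil(1+\|\phi\circ\mathsf a\|_{C^r})^{1/r}\rceil$, and cut $[0,1]^N$ into $\ell^N$ equal cubes. It suffices to bound by $CR^q$ the integral over the image of each of them. Let $w$ be affine coordinates identifying this image with $[0,1]^N$. By Taylor's formula, $\phi=\Pi(w)+e(w)$, where $\Pi$ is a polynomial map of degree less than $r$ and $\|e\|_{C^1}\le C$. Therefore $J\phi\le C\,J(\Pi,w)$, and $|(\Pi,w)|\le CR$ wherever $|\phi|\le R$.

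Any $q$ components of $(\Pi,w)$ form a polynomial map $\R^N\to\R^q$ of degree less than $r$. The fibres of all such maps in $\Sigma$ make up one semialgebraic family. By semialgebraic triviality \cite[Section 9.3]{BCR}, the number of their isolated points is bounded in terms of $\Sigma$ and $r$. The area formula gives the bound $CR^q$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:3}}
Put $A=Y\cap F^{-1}(D)$. For strata $S$ of $Y$ and $S'$ of $D$, set
\[
\Lambda=T^*_SM\times T^*_{S'}\R^k,\qquad Z=\{(x,p,y,\nu)\in\Lambda: y=F(x)\}.
\]
The manifold $\Lambda$ has dimension $n+k$ and carries the product orientation. Define
\[
\tau\colon\Lambda\to T^*M,\qquad\tau(x,p,y,\nu)=(x,\zeta),\qquad\zeta=p+\nu\cdot dF(x).
\]

\begin{proof}[First part: transversality]
Fix $x_0\in Y$. Let
\[
\gamma=\Cov(F(x_0))^{-1/2}\big(F(x_0)-\bar F(x_0)\big),\qquad L(x)=\Cov(F(x),\gamma).
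\]
Then $F=L\gamma+F'$, where the Gaussian field $F'$ is independent of the standard normal vector $\gamma$. Near $x_0$ we have $\det L>0$, and we define
\[
z(x,y)=L(x)^{-1}\big(y-F'(x)\big).
\]
There $Z=\{z=\gamma\}$. At the points of $Z$,
\begin{equation}\label{eq:dz}
dz=L^{-1}(dy-dF).
\end{equation}
So $F|_S$ is transverse to $S'$ near $x_0$ exactly when $\gamma$ is a regular value of $z|_{S\times S'}$. By Sard's theorem, applied for fixed $F'$, this holds almost surely. Finitely many such neighbourhoods cover $Y$. Hence, almost surely, $A$ is Whitney stratified by the sets $S\cap F^{-1}(S')$, and each $Z$ is a smooth $n$-manifold.

We orient $Z$ by calling an $n$-form $\omega$ positive if $\omega\wedge\bigwedge_i(dy_i-dF_i)$ is positive on $\Lambda$. Let $\omega_\gamma$ be an $n$-form on $\Lambda$ that depends on $F'$ and $\gamma$ and is supported near $x_0$. The coarea formula gives
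\begin{equation}\label{eq:coarea}
\E\Big[\int_Z\omega_\gamma\ \Big|\ F'\Big]=\int_\Lambda\varphi_k(z)\,\omega_\gamma|_{\gamma=z}\wedge dz_1\wedge\dots\wedge dz_k .
\end{equation}
This identity always holds with absolute values on both integrands, and it holds as written when the resulting integrals are finite. The coarea formula also shows that a fixed null subset of $\Lambda$ almost surely meets $Z$ in a null subset of $Z$.
\end{proof}

\begin{proof}[Second part: the conormal cycle of $A$]
We claim that $\tau$ is an orientation-preserving diffeomorphism from $Z$ onto the conormal bundle of $S\cap F^{-1}(S')$. Choose positive coordinates $(y',y'')$ on $\R^k$ with $S'=\{y''=0\}$. By transversality there are positive coordinates $(x^0,x^1,x'')$ on $M$ with $S=\{x''=0\}$ and $x^1=y''\circ F$. These changes of coordinates do not affect the orientation of $Z$.

In these coordinates, $Z$ is parametrized by $(x^0,\nu'',p'')$ and $\zeta=\nu''\cdot dx^1+p''\cdot dx''$. So $\tau$ is a diffeomorphism, and it pulls back the positive form of the conormal bundle to $dx^0\wedge d\nu''\wedge dp''$. On $\Lambda$, exchanging each $d\nu''_i$ with $-dx^1_i$ gives
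\[
dx^0\wedge d\nu''\wedge dp''\wedge\bigwedge_i d(y'_i-y'_i\circ F)\wedge\bigwedge_i(-dx^1_i)=dx^0\wedge dx^1\wedge dp''\wedge dy'\wedge d\nu'' .
\]
The right side is positive, which proves the claim.

Next we compare the indices. Identify $A$ with the transverse intersection of $Y\times D$ and the graph of $F$. The covector $(p,\nu)$ restricts to $\zeta$ on the graph. By Whitney's condition, any limit of tangent spaces to a stratum of $Y\times D$ contains $T(S\times S')$. It is therefore spanned by $T(S\times S')$ and by its own intersection with the tangent space of the graph. So $\zeta$ is non-degenerate whenever $(p,\nu)$ is. Almost surely, this is the case almost everywhere on $Z$.

A normal slice for $A$ inside the graph is also a normal slice for $Y\times D$. By (M1) and (M2), $\alpha_A(\zeta)=\alpha_Y(p)\alpha_D(\nu)$. Thus, once absolute convergence is known,
\begin{equation}\label{eq:sum}
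\int_{N(A)}U(g,tg)=\sum_{S,S'}\int_Z\alpha_Y\alpha_D\ \tau^*U(g,tg).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Third part: integrability]
The indices $\alpha_Y$ and $\alpha_D$ are bounded. We prove that, for each $t$,
\begin{equation}\label{eq:finite}
\E\int_Z|\tau^*U(g,tg)|<\infty .
\end{equation}
By a finite covering, we may restrict $x$ to a compact coordinate cube on which $\det L>0$ and $S$ is semialgebraic. Likewise, we may restrict $y$ either to a compact coordinate cube in which $S'$ is semialgebraic, or to the exterior of a large ball with the standard coordinates. In these coordinates $\Lambda$ is a semialgebraic submanifold of $\R^N$, with $N=2n+2k$. The constants $c,C>0$ below are not random.

By \eqref{eq:U}, we have $|\tau^*U(g,tg)|\le Ce^{-c|\zeta|^2}\sum|dx_I\wedge d\zeta_J|$, summed over $|I|+|J|=n$. We apply \eqref{eq:coarea}, and from now on we regard
\[
\zeta=p+\nu\cdot(dL\,z+dF')
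\]
as a function on $\Lambda$ that depends only on $F'$. Substituting $z$ for $\gamma$ before differentiating changes $d\zeta$ by a combination of the $dz_i$, which disappears from the wedge product. It remains to bound the expectation of
\[
\mathcal I=\sum_{I,J}\int_\Lambda e^{-c(|\zeta|^2+|z|^2)}\,|dx_I\wedge d\zeta_J\wedge dz_1\wedge\dots\wedge dz_k| .
\]

The forms $p\cdot dx$ and $\nu\cdot dy$ vanish on $\Lambda$. Differentiating $y=Lz+F'$ and pairing with $\nu$, we obtain
\begin{equation}\label{eq:gain}
(L^{T}\nu)\cdot dz=-\zeta\cdot dx\qquad\text{on }\Lambda .
\end{equation}
If $\nu\neq0$, some component of $L^T\nu$ has absolute value at least $c|\nu|$. We use \eqref{eq:gain} to eliminate the corresponding $dz_i$. With $\phi=(x,\zeta,z)$, this gives, for all $\nu$,
\begin{equation}\label{eq:decay}
|dx_I\wedge d\zeta_J\wedge dz_1\wedge\dots\wedge dz_k|\le C\,\frac{1+|\zeta|}{1+|\nu|}\,J\phi .
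\end{equation}

Fix $r=2N$. For integers $l\ge0$ and $R\ge1$, let $\Lambda_{l,R}$ be the part of $\Lambda$ where
\[
2^l\le1+|\nu|<2^{l+1},\qquad R-1\le|(\zeta,z)|<R .
\]
Put $R'=R+\|F'\|_{C^{r+1}}$, where the norm is taken on the cube. On $\Lambda_{l,R}$ we have
\[
|y|\le CR',\qquad|\nu|\le C2^l,\qquad|p|\le C2^lR'.
\]
So $\Lambda_{l,R}$ lies in a coordinate box whose sides in $p$, $y$ and $\nu$ are of these sizes. If $y$ ranges in a compact cube, we keep that cube as the $y$-side. The formulas for $z$ and $\zeta$ define $\phi$ on the whole box. After the box is rescaled to the unit cube, they show that $\phi$ has $C^r$ norm at most $C2^lR'$. Lemma~\ref{lem:yomdin} gives
\[
\int_{\Lambda_{l,R}}J\phi\le CR^{n+k}(2^lR')^{1/2}.
\]
Combining this with \eqref{eq:decay},
\[
\mathcal I\le C\sum_{l\ge0}\sum_{R\ge1}e^{-c(R-1)^2}R^{n+k+1}\,2^{-l/2}(R')^{1/2}\le C\big(1+\|F'\|_{C^{r+1}}\big)^{1/2}.
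\]
The right side has finite expectation by Fernique's theorem. This proves \eqref{eq:finite}. Applying it to $n+1$ values of $t$ shows that each $\LK_j(A)$ is almost surely defined and is integrable.
\end{proof}

\begin{proof}[Fourth part: the expectation]
Given $F'$, the density of $F(x)$ at $y$ is $\varphi_k(z)/\det L$. We take the expectation of \eqref{eq:coarea}, use \eqref{eq:dz}, and sum over a partition of unity. This gives
\[
\E\int_Z\alpha_Y\alpha_D\,\tau^*U(g,tg)=\int_\Lambda\alpha_Y\alpha_D\,\Omega,\qquad
\Omega=\E\Big[\tau^*U(g,tg)\wedge\bigwedge_i(dy_i-dF_i);\ F(x)=y\Big].
\]
By the third part, $\int_\Lambda|\Omega|<\infty$.

Let $\tilde f$ be as in Lemma~\ref{lem:nash} and independent of $F$. Define a field on $M\times\R^k$ by
\[
\Psi(x,\eta)=\tilde f(x)+\langle\eta,F(x)\rangle .
\]
We represent $U(g,tg)$ by \eqref{eq:rep} for the field $\tilde f$, and pull back by $\tau$. With $\eta=-\nu$ we have $\zeta-d\tilde f=p-d_x\Psi$. Therefore
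\begin{equation}\label{eq:Omega}
\Omega=\E\Big[\bigwedge_{a=1}^n\Big(dp_a+t\sum_bg_{ba}\,dx^b-d\de_a\Psi\Big)\wedge\bigwedge_{i=1}^k(dy_i-dF_i);\ d_x\Psi=p,\ F(x)=y\Big],
\end{equation}
where $d\de_a\Psi$ is the total differential in $(x,\eta)$.

Now $F_i=\de\Psi/\de\eta_i$. The centered field $\Psi-\langle\eta,\bar F\rangle$ induces the metric $G$ of \eqref{eq:G}. The conditioning in \eqref{eq:Omega} says that the differential of this field is the covector \eqref{eq:theta}. So \eqref{eq:Omega} is the pull-back by $\theta$ of the right side of \eqref{eq:rep}, written for this field on $M\times\R^k$ with $w=tg$. That is, $\Omega=\theta^*U(G,tg)$. Together with \eqref{eq:LK} and \eqref{eq:sum}, this proves \eqref{eq:master}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
We evaluate \eqref{eq:Omega}. Over an open stratum of $D$ we have $\eta=0$, and $\Omega=U(g,tg)\wedge\varphi_k(y)\,dy$. These strata contribute the term $m=0$ of \eqref{eq:GKF}. Over any other stratum $S'$, we discard the null set $\nu=0$ and write $\nu=\lambda v$ with $\lambda>0$ and $|v|=1$.

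\begin{proof}[First part: the tangential components]
Fix a point of $\Lambda$. The law of $F$ is invariant under $O(k)$. So we may assume that $v=-e_k$ at this point, and that the first $\dim S'$ axes diagonalize $\II_v$.

There is a coframe $\epsilon^1,\dots,\epsilon^{k-1}$ of the unit conormal bundle at this point such that
\[
dy_i=c_i\epsilon^i,\qquad dv_i=\kappa_i\epsilon^i\quad(i<k),\qquad dy_k=dv_k=0 .
\]
For $i\le\dim S'$ we take $c_i=1$, and $\kappa_i$ is an eigenvalue of $\II_v$. For the other $i<k$ we take $c_i=0$ and $\kappa_i=1$. Put $\epsilon^k=-d\lambda$. Then $\epsilon=\epsilon^1\wedge\dots\wedge\epsilon^k$ is positive on $T^*_{S'}\R^k$, and it defines the measure $dy\,dv\,d\lambda$.

Write $f=F_k$ and $\psi=\tilde f+\lambda f$, with $\lambda$ frozen. The field $\psi$ induces the metric $g_\lambda$. Let $H=\nabla d\psi$ be its Hessian for $g_\lambda$. Since $d\eta_i=-\lambda\kappa_i\epsilon^i$ for $i<k$ and $d\eta_k=-\epsilon^k$, the $a$-th factor in \eqref{eq:Omega} is
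\[
\beta_a+\sum_{i<k}\lambda\kappa_i\,\de_aF_i\,\epsilon^i+\de_af\,\epsilon^k,\qquad\text{where }\ \beta:=\sum_a\beta_a\otimes dx^a=tg+\nabla p-H .
\]

We use the following identity, valid for real numbers $b_i$ and $c_i$:
\begin{equation}\label{eq:schur}
\bigwedge_{a}\Big(\beta_a+\sum_{i\le k}b_i\,\de_aF_i\,\epsilon^i\Big)\wedge\bigwedge_{i\le k}(c_i\epsilon^i-dF_i)
=\Big[e^\beta\prod_{i\le k}\big(c_i+b_i\,dF_i\otimes dF_i\big)\Big]_0\wedge\epsilon .
\end{equation}
To prove it, assume first that no $c_i$ vanishes. Then $\epsilon^i$ may be replaced by $dF_i/c_i$ in the first product. This product becomes a form of top degree on $T^*_SM$, so the $dF_i$ drop out of the second product. Now apply \eqref{eq:det} and the relation $(dF_i\otimes dF_i)^2=0$. The general case follows by continuity.

We apply \eqref{eq:schur} with $b_i=\lambda\kappa_i$ for $i<k$, and with $b_k=1$, $c_k=0$. The fields $F_i$ with $i<k$ are independent of each other and of $(\tilde f,f)$. Each field $F_i$ has unit variance, so $dF_i(x)$ is independent of $F_i(x)$. In particular, $d\psi(x)$ is independent of $F(x)$. With $u=y_k=-\langle y,v\rangle$, we obtain
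\begin{equation}\label{eq:Omega2}
\Omega=\frac{e^{-|p|^2_{g_\lambda}/2}}{(2\pi)^{n/2}}\,\varphi_k(y)\Big[e^{tg+\nabla p}\prod_{i<k}(c_i+\lambda\kappa_ih)\ \E\big[(df\otimes df)\,e^{-H}\,\big|\,d\psi=p,\ f=u\big]\Big]_{g_\lambda}\wedge\epsilon .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Second part: the normal component]
We compute the conditional expectation in \eqref{eq:Omega2}. Differentiating $\E[f\,d\psi]=0$ gives $\E[fH]=-\lambda h$. By Lemma~\ref{lem:rep}, $H$ is independent of $d\psi$ and $\E H^2=2K_\lambda$. So \eqref{eq:wick1} gives
\[
\E\big[e^{-H}\,\big|\,d\psi=p,\ f=u\big]=\exp\big(K_\lambda+\lambda uh-\tfrac12\lambda^2h^2\big).
\]
Since $\Cov(df,d\psi)=\lambda h$, the conditional mean of $df$ is $\mu$ and its conditional covariance is $P_\lambda$.

The covariances $C_{c,ab}=\E[\de_cf\,H_{ab}]$ are unchanged by the conditioning, because $H$ is independent of $d\psi$ and $df$ is independent of $f$. The covariant derivative of $\E[\de_b\psi\,\de_cf]=\lambda h_{bc}$ is
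\[
C_{c,ab}+\E\big[\de_b\psi\,(\nabla df)_{ac}\big]=\lambda\nabla_ah_{bc}.
\]
The second term is symmetric in $a$ and $c$. It follows that the tensor
\[
\Theta_{c,ab}=C_{c,ab}+\lambda\nabla_ch_{ab}
\]
is symmetric in $a$ and $c$. It is also symmetric in $a$ and $b$, so it is totally symmetric. Regarding each $\Theta_c$ as a $(1,1)$-form, we get
\[
\sum_a(dx^a\otimes dx^b)\,\Theta_a=0,\qquad\sum_b(dx^a\otimes dx^b)\,\Theta_b=0 .
\]
Hence, when we apply \eqref{eq:wick2} to $\de_af$ and $\de_bf$ and sum against $dx^a\otimes dx^b$, we may replace $\Cov(\de_af,-H)$ by $\lambda\nabla_ah$. This proves
\[
\E\big[(df\otimes df)\,e^{-H}\,\big|\,d\psi=p,\ f=u\big]=B_\lambda\exp\big(K_\lambda+\lambda uh-\tfrac12\lambda^2h^2\big).
\]

As power series in $r$, we have $\varphi_k(y)e^{ur-r^2/2}=\varphi_k(y+rv)$. Therefore
\begin{equation}\label{eq:Omega3}
\Omega=\frac{e^{-|p|^2_{g_\lambda}/2}}{(2\pi)^{n/2}}\Big[B_\lambda\,e^{tg+K_\lambda+\nabla p}\Big(\varphi_k(y+rv)\prod_{i<k}(c_i+r\kappa_i)\Big)\Big|_{r=\lambda h}\Big]_{g_\lambda}\wedge\epsilon .
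\end{equation}
The series in parentheses is the integrand of \eqref{eq:GMF}. It becomes a finite sum when $r=\lambda h$.

For $k=1$ and $D=[u,\infty)$, this series is $\varphi_1(u)\sum_{m\ge1}H_{m-1}(u)\,r^{m-1}/(m-1)!$. The form \eqref{eq:Omega3} is then absolutely integrable for all $u$ and $t$, by the proof of Theorem~\ref{thm:3}. By linear independence of the polynomials $t^jH_{m-1}(u)$, every integral \eqref{eq:mixed} converges absolutely.

For general $D$ we may therefore integrate \eqref{eq:Omega3} term by term, first in $(y,v)$. This replaces the series by $\sum_{m\ge1}\mathcal M_m(D)(\lambda h)^{m-1}/(m-1)!$. The coefficient of $t^j$ in \eqref{eq:master} now gives \eqref{eq:GKF}. Terms with $j+m>n$ vanish for reasons of degree.
\end{proof}

\begin{proof}[Third part: properties (i) and (ii)]
Property (i) is trivial for $m=0$, so let $m\ge1$ and $h=g$. Then $g_\lambda=(1+\lambda^2)g$, $K_\lambda=(1+\lambda^2)K_g$ and $\nabla h=0$. Also $\mu$ is proportional to $p$, and $p\cdot dx=0$ on $N(Y)$. Hence $B_\lambda=g/(1+\lambda^2)$ on $N(Y)$. We replace $p$ by $\sqrt{1+\lambda^2}\,p$ in \eqref{eq:mixed} and compare with \eqref{eq:LK}:
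\[
\LK^{g,g}_{j,m}(Y)=\frac{(j+m)!}{j!\,(m-1)!}\,\LK_{j+m}(Y)\int_0^\infty\frac{\lambda^{m-1}\,d\lambda}{(1+\lambda^2)^{1+(j+m)/2}} .
\]
The integral equals $\frac12\mathrm B(\frac m2,\frac j2+1)=\omega_{j+m}/(m\,\omega_j\omega_m)$. This proves (i).

For (ii), take independent standard fields $f$ and $\tilde f$ that induce $h$ and $g$. The variable $\chi(Y\cap\{f\ge u,\ \tilde f\ge u'\})$ is integrable by Theorem~\ref{thm:3}. Almost surely, $Y\cap\{f\ge u\}$ is a compact manifold with corners. Conditionally on $f$, we apply \eqref{eq:GKF} and (i) to this set and the field $\tilde f$. Then we apply \eqref{eq:GKF} to $f$. This gives
\[
\E\,\chi\big(Y\cap\{f\ge u,\ \tilde f\ge u'\}\big)=\sum_j\rho_j(u')\,\E\,\LK^g_j\big(Y\cap\{f\ge u\}\big)=\sum_{j,m}\rho_j(u')\rho_m(u)\,\LK^{g,h}_{j,m}(Y).
\]
Exchanging the two fields gives the same sum with coefficients $\LK^{h,g}_{m,j}(Y)$. The functions $\rho_m$ are linearly independent, so (ii) follows.
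\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
\begin{proof}
Apply Theorem~\ref{thm:2} with $Y=M$, $k=1$ and $D=[u,\infty)$. The cycle $N(M)$ is the zero section. On it $\mu=0$, $\nabla p=0$ and $B_\lambda=P_\lambda+\lambda^2Q_\lambda$. The forms $P_\lambda$, $Q_\lambda$ and $K_\lambda$ have types $(1,1)$, $(3,3)$ and $(2,2)$. So the component of type $(n,n)$ in \eqref{eq:mixed} vanishes if $n-j-m$ is odd, and it gives \eqref{eq:closed} if $n-j-m=2l$.

It remains to prove \eqref{eq:ellipsoid}, which is trivial for $m=0$. Let $m\ge1$ and $l=0$. In a $g$-orthonormal basis that diagonalizes $h$, the form $P_\lambda$ is diagonal with entries $a_i/(1+\lambda^2a_i)$. Write $a_I=\prod_{i\in I}a_i$. The density of \eqref{eq:closed} with respect to $\vol_g$ is
\[
\sum_{|I|=m}\ \sum_{i\in I}a_I\int_0^\infty\frac{\lambda^{m-1}\,d\lambda}{(1+\lambda^2a_i)\prod_{b=1}^n\sqrt{1+\lambda^2a_b}} .
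\]
When all the $a_i$ are positive, this sum equals $V_m(\mathcal E)/\omega_m$ by \cite[Theorem 1]{GSZ}. The identity extends by continuity to $a_i\ge0$. Indeed, each summand is continuous where $a_I>0$, and it is at most
\[
\sqrt{a_I}\int_0^\infty\sqrt{a_i}\,(1+\lambda^2a_i)^{-3/2}\,d\lambda\le\sqrt{a_I}.\qedhere
\]
\end{proof}

\appendix
\section{A conformal example}\label{app}
We prove \eqref{eq:conformal}. By Lemma~\ref{lem:nash}, the metric $h=\phi g$ is induced by a standard field. Put $\sigma=1+\lambda^2\phi$. Then
\[
g_\lambda=\sigma g,\qquad h=\phi\sigma^{-1}g_\lambda,\qquad P_\lambda=\phi\sigma^{-2}g_\lambda,\qquad Q_\lambda=\sigma^{-4}(d\phi\otimes d\phi)\,g_\lambda^2 .
\]
For $\omega$ of type $(q,q)$ we have $\Tr_\lambda(g_\lambda^{n-q}\omega)=(n-q)!\,\Tr_\lambda\omega$. Also $\Tr_\lambda K_\lambda=\scal_\lambda/2$. So \eqref{eq:closed} becomes
\[
2\pi\,\LK^{g,h}_{n-3,1}(M)=\int_0^\infty\!\!\int_M\Big(\frac{n-2}2\,\phi\,\sigma^{1-n}\scal_\lambda\,d\vol_\lambda+(n-1)(n-2)\lambda^2\sigma^{-\frac{n+4}2}|d\phi|^2\,d\vol_g\Big)d\lambda .
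\]
Since $g$ is flat, $\scal_\lambda\,d\vol_\lambda=-\frac{4(n-1)}{n-2}\,v\Delta v\,d\vol_g$ with $v=\sigma^{(n-2)/4}$. We integrate by parts on $M$ and substitute $r=\lambda\sqrt\phi$. The right side becomes
\[
\frac{(n-1)(n-2)}2\int_M\phi^{-3/2}|d\phi|^2\,d\vol_g\int_0^\infty\Big(\frac{r^2}{(1+r^2)^{\frac{n+2}2}}+\frac{2r^2-\frac{3n-2}4r^4}{(1+r^2)^{\frac{n+4}2}}\Big)dr .
\]
The last integral is
\[
\frac12\,\mathrm B\Big(\frac32,\frac{n-1}2\Big)\Big(1+\frac{2(n-1)}{n+2}-\frac{3(3n-2)}{4(n+2)}\Big)=\frac38\,\mathrm B\Big(\frac32,\frac{n-1}2\Big),
\]
which proves \eqref{eq:conformal}. For $n=3$ the value is
\[
\frac1{8\pi}\int_M\phi^{-3/2}|d\phi|^2\,d\vol_g=\frac1{4\pi}\int_M\scal_h\,d\vol_h=\LK_1^h(M),
\]
in agreement with Theorem~\ref{thm:2}(ii).

\end{document}
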